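\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Jb}{\overline{\mathsf{Jac}}}
\newcommand{\PMod}{\mathsf{PMod}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Flag}{\mathsf{Flag}}
\newcommand{\Exc}{\mathsf{Exc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
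\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{Poincar\'e sheaves and normalisation via reduced divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franco, Hanson, Horn and Oliveira related the Poincar\'e sheaf of an integral nodal curve to that of a partial normalisation, and deduced a relation between the two Fourier--Mukai transforms. We give a short proof of their theorem in its full generality. Every slice of the Poincar\'e sheaf is a tensor product of restrictions of the universal sheaf to distinct points of the curve. This reduces the theorem to the surjectivity of one evaluation map, which is checked by linear algebra at the nodes.
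\end{abstract}

\maketitle

\section{Introduction}

Mukai \cite{Muk81} showed that the Poincar\'e bundle identifies the derived category of an abelian variety with that of its dual. For the Jacobian of a smooth curve this gives an autoequivalence. When the curve $C$ is integral but singular, one works instead on the compactified Jacobian $\Jb_C$, the moduli space of torsion-free sheaves of rank one and degree zero. The Poincar\'e bundle was extended to a sheaf $\cP_C$ on $\Jb_C\times\Jb_C$ by Esteves and Kleiman \cite{EK05} for nodes and cusps, and by Arinkin \cite{Ari13} for all planar singularities. Arinkin also proved that the integral functor $\Phi^{\cP_C}$ is an equivalence.

For nodal $C$, the singular points of $\Jb_C$ are the sheaves pushed forward from partial normalisations of $C$. Franco, Hanson, Horn and Oliveira \cite{FHHO} computed $\cP_C$ along these loci. The purpose of this article is to give a simpler proof of their result.

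\subsection{Outline of the result and its proof}
Let $\nu:\Sigma\to C$ resolve the nodes $b_1,\dots,b_k$, with $\nu^{-1}(b_i)=\{b_i^+,b_i^-\}$. The curve $\Sigma$ may still be singular. A \emph{parabolic module} $(M,V)$ is a sheaf $M\in\Jb_\Sigma$ together with a line $V_i\subset M|_{b_i^+}\oplus M|_{b_i^-}$ for each $i$. Their moduli space has two maps
\[
\Jb_\Sigma\xleftarrow{\ \dot\nu\ }\PMod_\nu\xrightarrow{\ \rho\ }\Jb_C ,
\]
where $\dot\nu$ forgets the lines and $\rho$ uses them to glue. It also carries a tautological bundle $\cV_\Sigma$ with fibre $\bigoplus_iV_i$. Fix $y_0\in\Sigma$ over a smooth point $x_0\in C$, and normalise the universal sheaves at these points. On the compactified Jacobian of $\Sigma$ in degree $-k$ we have the maps
\[
\check\nu:\Jb_\Sigma^{\,-k}\to\Jb_C,\quad L\mapsto\nu_*L,
\qquad\qquad
\tau:\Jb_\Sigma^{\,-k}\xrightarrow{\ \cong\ }\Jb_\Sigma,\quad L\mapsto L(ky_0).
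\]
We write $q_1,q_2$ for the projections of any product.

\begin{theoremA}[{\cite[Theorem A]{FHHO}}]
Let $C$ be an integral nodal projective curve over $\CC$, and let $\nu:\Sigma\to C$ be its partial normalisation at any $k$ nodes.
\begin{itemize}
\item \textup{(Theorem \ref{thm:kernels}).} On $\Jb_\Sigma^{\,-k}\times\Jb_C$ there is an isomorphism
\[
(\check\nu\times\id)^*\cP_C\cong(\id\times\rho)_*\big(q_2^*\det(\cV_\Sigma)\otimes(\tau\times\dot\nu)^*\cP_\Sigma\big).
\]
\item \textup{(Theorem \ref{thm:FM}).} For $\cF^\bullet\in D^b(\Jb_\Sigma^{\,-k})$ there is a natural isomorphism
\[
\Phi^{\cP_C}(\check\nu_*\cF^\bullet)\cong\rho_*\big(\det(\cV_\Sigma)\otimes\dot\nu^*\Phi^{\cP_\Sigma}(\tau_*\cF^\bullet)\big).
\]
\end{itemize}
\end{theoremA}

Theorems \ref{thm:kernels} and \ref{thm:FM} also contain the companion formulae of \cite{FHHO} for the dual kernels.

\subsubsection*{The method}
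Arinkin's definition of $\cP_C$ treats the two variables differently. One is presented by a finite subscheme $D\subset C$, and the other enters as a sheaf. In \cite{FHHO}, $\nu_*L$ is placed in the sheaf variable, so that $D$ has to range over the whole curvilinear Hilbert scheme. We place $\nu_*L$ in the other variable. Then a single $D$ suffices, and it can be chosen reduced. For reduced $D$, the definition says that the slice of $\cP_C$ at $\nu_*L$ is $\bigotimes_{x\in D}\cU_{C,x}$, where $\cU_{C,x}$ is the restriction of the universal sheaf to $\{x\}\times\Jb_C$.

The set $D$ consists of $b_1,\dots,b_k$ and of points over which $\nu$ is an isomorphism. The latter points account for $\cP_\Sigma$. The nodes $b_i$ account for $\det(\cV_\Sigma)$, through an evaluation map
\[
e:\cU_{C,b_1}\otimes\dots\otimes\cU_{C,b_k}\longrightarrow\rho_*\det(\cV_\Sigma).
\]
Since the slices of $\cP_C$ are torsion-free of rank one, we only have to show that $e$ is surjective.

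\subsubsection*{Relation to earlier work}
The proof in \cite{FHHO} compares the Hilbert schemes of $C$ and $\Sigma$. It constructs an algebraic space (the Chow--Hilbert space), a closed immersion into a fibre product over that space, and an isomorphism between determinants of tautological bundles. It also needs a support lemma for anti-invariant sections and a change-of-degree formula. None of these steps occurs here, and we use no result of \cite{FHHO}. We do keep the final steps of that paper: the passage from slices to families by the see-saw principle, the use of duality, and the passage from kernels to functors.

Presenting torsion-free sheaves by points of $C$, with each node used at most once, is an idea of Esteves and Kleiman \cite{EK05}. Parabolic modules are due to Bhosle and Cook \cite{Bho92,Coo98} and are closely related to the presentation schemes of Altman and Kleiman \cite{AK90}. The finiteness of $\rho$ and the description of its fibres are known from that literature, and we reprove what we need. More recently, Wen \cite[Proposition 3.5]{Wen26} obtained a version of the kernel formula for families of compactified Prym varieties, with $\Sigma$ smooth, using the autoduality morphism. For a related use of normalisation, see Larsen \cite{Lar26}.

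\subsection{Structure of the paper}
Section \ref{sec:poincare} recalls the definition of $\cP_C$ and reads off its slices. Section \ref{sec:pmod} constructs $e$ and proves that it is surjective. Section \ref{sec:main} deduces Theorem A.

\section{Poincar\'e sheaves of nodal curves}\label{sec:poincare}

\subsection{Compactified Jacobians and reduced divisors}
In this section $C$ is any integral nodal projective curve over $\CC$ with a smooth point $x_0$, so everything applies equally to $(\Sigma,y_0)$. The scheme $\Jb_C$ is an integral projective local complete intersection, whose dimension is the arithmetic genus $g_C$ \cite{AIK77}. Let $\cU_C$ be the universal sheaf on $C\times\Jb_C$ that is trivial along $\{x_0\}\times\Jb_C$.

\begin{notation}
Points are closed points, and $F|_x$ is the fibre of a sheaf $F$ at $x$. For any $x\in C$, singular or not, we put $\cU_{C,x}:=\cU_C|_{\{x\}\times\Jb_C}$. Pullbacks, duals and tensor products are underived unless marked otherwise.
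\end{notation}

We will often use the following elementary facts about an affine morphism $f$. On quasi-coherent sheaves, $f_*$ is exact, commutes with arbitrary base change, and preserves flatness over a base. Moreover the projection formula $f_*\cA\otimes\cB\cong f_*(\cA\otimes f^*\cB)$ holds for \emph{all} quasi-coherent $\cA$ and $\cB$.

We also recall the standard local algebra of a node $b$. Let $\widetilde\cO_b$ be the normalisation of the local ring $\cO_b$. The maximal ideal $\m_b$ consists of the elements of $\widetilde\cO_b$ that vanish at both points over $b$, and as fractional ideals
\begin{equation}\label{eq:node}
\m_b^\vee=\widetilde\cO_b .
\end{equation}
Every finitely generated torsion-free $\cO_b$-module of rank one is isomorphic to $\cO_b$ or to $\widetilde\cO_b$.

By a \emph{reduced divisor} we mean a finite set $D\subset C$ with its reduced scheme structure. It may contain nodes. The dual $\cI_D^\vee$ of its ideal sheaf has degree $|D|$.

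\begin{lemma}\label{lem:reduced}
Let $F\in\Jb_C$ and let $T\subset C$ be a finite set of smooth points. For all $n\gg0$ there is a reduced divisor $D$ of $n$ points, disjoint from $T$, with $F\cong\cI_D^\vee(-nx_0)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of nodes at which $F$ is not free, and embed $F$ in the sheaf of rational functions. By the facts just recalled, $F_x=f_x\cdot(\cI_S^\vee)_x$ for rational functions $f_x$, almost all equal to $1$. The $f_x$ generate a line bundle $A$ with $F\cong\cI_S^\vee\otimes A$. For $n\gg0$ the bundle $A(nx_0)$ is very ample. By Bertini's theorem it is $\cO_C(D')$ for a reduced divisor $D'$ that avoids $T$ and all nodes. Take $D=S\sqcup D'$. Comparing degrees gives $|D|=n$.
\end{proof}

\subsection{Slices of Arinkin's sheaf}
Let $\Hilb^{cur}_n$ be the Hilbert scheme of length $n$ subschemes $D\subset C$ that embed in a smooth curve, and let $\cA_n$ be the vector bundle on it with fibre $H^0(\cO_D)$. Let $\Flag_n^{cur}$ parametrise complete flags $D_1\subset\dots\subset D_n=D$ of subschemes of such $D$. There are maps
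\[
\Jb_C\xleftarrow{\ \alpha\ }\Hilb_n^{cur}\xleftarrow{\ \psi\ }\Flag_n^{cur}\xrightarrow{\ \sigma\ }C^n .
\]
Here $\alpha(D)=\cI_D^\vee(-nx_0)$, the forgetful map $\psi$ is finite and flat of degree $n!$, and $\sigma$ lists the points in the order in which the flag adds them. The symmetric group $\mathfrak S_n$ acts on $\Flag_n^{cur}$, making $\psi$ invariant and $\sigma$ equivariant \cite[\S3.2]{Ari13}. The next statement records the definition of $\cP_C$ and its basic properties.

\begin{theorem}[{\cite[Theorem A, \S\S1.1, 4.1, 4.4, Lemmas 2.1 and 6.1]{Ari13}}]\label{thm:arinkin}
There is a coherent sheaf $\cP_C$ on $\Jb_C\times\Jb_C$, with slices $\cP_{C,F}:=\cP_C|_{\{F\}\times\Jb_C}$, such that the following hold.
\begin{enumerate}[\upshape(a)]
\item For all $n\gg0$,
\[
(\alpha\times\id)^*\cP_C\cong\big((\psi\times\id)_*(\sigma\times\id)^*\cU_C^{\boxtimes n}\big)^{sign}\otimes q_1^*\det(\cA_n)^\vee ,
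\]
where $sign$ denotes the $\mathfrak S_n$-anti-invariant part.
\item $\cP_C$ is symmetric and flat over each factor. Its slices are torsion-free of rank one.
\item If $\sum a_jx_j$ is a degree zero divisor in the smooth locus, then $\cP_{C,\cO(\sum a_jx_j)}\cong\bigotimes_j\cU_{C,x_j}^{\,a_j}$. In particular, by symmetry, $\cP_C$ is trivial along $\Jb_C\times\{\cO_C\}$.
\item $\cP_C^\vee$ is flat over each factor, and its slice at $F$ is $(\cP_{C,F})^\vee$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:slice}
Let $n\gg0$, let $D$ be a reduced divisor of $n$ points, and put $F=\cI_D^\vee(-nx_0)$. Then
\[
\cP_{C,F}\cong\bigotimes_{x\in D}\cU_{C,x}.
\]
\end{lemma}

\begin{proof}
Restrict (a) to $\{D\}\times\Jb_C$. Restriction commutes with the affine pushforward, and with taking anti-invariants, which form a direct summand. The fibre $\psi^{-1}(D)$ consists of $n!$ reduced points, namely the orderings of $D$. The pushforward therefore restricts to a direct sum of $n!$ copies of $\bigotimes_{x\in D}\cU_{C,x}$, permuted simply transitively by $\mathfrak S_n$. Its anti-invariant part is isomorphic to one copy.
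\end{proof}

\begin{remark}
In \cite{MRV19,FHHO}, formula (a) is stated up to a line bundle pulled back from the second factor. With our normalisation of $\cU_C$ this line bundle is trivial: apply the proof above to a divisor $D$ in the smooth locus and compare with (c).
\end{remark}

\section{Parabolic modules and the evaluation map}\label{sec:pmod}

From now on we fix $\nu:\Sigma\to C$ as in the introduction, and put $\Exc:=\sum_{i=1}^k(b_i^++b_i^-)$.

\subsection{The universal parabolic module}
The points $b_i^\pm$ are smooth, so $\cU_\Sigma$ is invertible near $\Exc\times\Jb_\Sigma$. The fine moduli space of parabolic modules is the $(\mathbb P^1)^k$-bundle $\dot\nu:\PMod_\nu\to\Jb_\Sigma$ that parametrises a line in each of the bundles $\cU_{\Sigma,b_i^+}\oplus\cU_{\Sigma,b_i^-}$. It is integral, projective and Gorenstein, of dimension $g_\Sigma+k=g_C$. The universal object consists of $\cM:=(\id\times\dot\nu)^*\cU_\Sigma$ and the tautological line subbundles
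\[
\cV_i\subset\dot\nu^*\cU_{\Sigma,b_i^+}\oplus\dot\nu^*\cU_{\Sigma,b_i^-}.
\]
We put $\cV_\Sigma:=\bigoplus_i\cV_i$, so that $\det(\cV_\Sigma)=\bigotimes_i\cV_i$.

Let $\cF\subset(\nu\times\id)_*\cM$ be the subsheaf of sections whose pair of values at $b_i^+,b_i^-$ lies in $\cV_i$ for every $i$. The quotient is a sum of line bundles on the subschemes $\{b_i\}\times\PMod_\nu$, so it is flat over $\PMod_\nu$. Hence $\cF$ is flat over $\PMod_\nu$, and its description is preserved by any base change. Its slices are torsion-free of rank one, with Euler characteristic $\chi(\cO_\Sigma)-k=\chi(\cO_C)$. By definition, $\rho:\PMod_\nu\to\Jb_C$ is the map that classifies $\cF$.

Both $\cF$ and $(\id\times\rho)^*\cU_C$ are trivial along $\{x_0\}\times\PMod_\nu$, so they are isomorphic. Since $\nu$ is an isomorphism away from $\Exc$, this gives
\begin{equation}\label{eq:away}
\rho^*\cU_{C,\nu(y)}\cong\dot\nu^*\cU_{\Sigma,y}\qquad\text{for all }y\in\Sigma\setminus\Exc,
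\end{equation}
including the nodes of $\Sigma$. At $b_i$, taking the values of sections gives a surjection $e_i:\rho^*\cU_{C,b_i}\to\cV_i$. The \emph{evaluation map} is the adjoint of $e_1\otimes\dots\otimes e_k$:
\[
e:\bigotimes_{i=1}^k\cU_{C,b_i}\longrightarrow\rho_*\det(\cV_\Sigma).
\]

\subsection{Surjectivity of the evaluation map}

\begin{proposition}\label{prop:eval}
The morphism $\rho$ is finite with reduced fibres, and $e$ is surjective. The fibre $\rho^{-1}(\cO_C)$ is a single point, which lies over $\cO_\Sigma$.
\end{proposition}

\begin{proof}
Fix $F\in\Jb_C$ and put $N:=\nu^*F/\text{torsion}$. Let $Z$ be a connected component of the scheme-theoretic fibre $\rho^{-1}(F)$. A subscript $Z$ denotes base change to $Z$, so $\cF_Z$ is the constant family $F_Z$.

We first show that $Z$ is a reduced point. The inclusion $F_Z\subset(\nu\times\id)_*\cM_Z$ is adjoint to a map $(\nu^*F)_Z\to\cM_Z$, which is an isomorphism away from $\Exc\times Z$. Near $\Exc\times Z$ the sheaf $\cM_Z$ is invertible, so this map kills the torsion of $\nu^*F$ and induces
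\[
u:N_Z\longrightarrow\cM_Z .
\]
Since $F_Z$ contains $(\nu\times\id)_*\cM_Z(-\Exc)$, the image of $u$ contains $\cM_Z(-\Exc)$.

Take $y\in\Exc$ with local parameter $t$, and take $z\in Z$. Near $(y,z)$ the map $u$ is a map of line bundles, so it is given by a function, and we have just seen that this function divides $t$. But $t$ is not in the square of the maximal ideal at $(y,z)$. Hence $u$ is either a unit or a unit times $t$. These alternatives are exclusive and open in $z$, and $Z$ is connected. So there is a divisor $0\le G\le\Exc$ for which $u$ is identified with the inclusion $N_Z\subset N(G)_Z$. By the surjectivity of $e_i$, the subbundle $\cV_i|_Z$ is then the image of the constant map
\[
F|_{b_i}\longrightarrow N(G)|_{b_i^+}\oplus N(G)|_{b_i^-}.
\]
Thus the universal parabolic module is constant on the subscheme $Z\subset\PMod_\nu$. It follows that $Z$ is a reduced point $(M,V)$, and that this point is determined by $F$ and $G$. As $\rho$ is proper, it is finite.

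Next we describe $e_i$ at such a point. There are two cases.
\begin{enumerate}[(1)]
\item \emph{$V_i$ is neither $M|_{b_i^+}$ nor $M|_{b_i^-}$.} A local section of $F$ whose value spans $V_i$ generates $M$ at both $b_i^+$ and $b_i^-$, and generates $F$ at $b_i$. So $F|_{b_i}$ is a line, $e_i:F|_{b_i}\to V_i$ is an isomorphism, and $G$ contains neither $b_i^+$ nor $b_i^-$.
\item \emph{$V_i=M|_{b_i^\pm}$.} Near $b_i$ we have $F=\nu_*(M(-b_i^\mp))=\nu_*N$. So $G$ contains $b_i^\mp$ but not $b_i^\pm$, we have $F|_{b_i}=N|_{b_i^+}\oplus N|_{b_i^-}$, and $e_i$ is the projection onto $N|_{b_i^\pm}$.
\end{enumerate}
The set $I$ of indices in case (2) depends only on $F$, since it records the $b_i$ at which $F$ is not free. A point of $\rho^{-1}(F)$ is determined by $G$, and hence by its signs $\epsilon\in\{+,-\}^I$. For $F=\cO_C$ the set $I$ is empty, and the unique point of the fibre is $\cO_\Sigma$ with the diagonal lines.

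Because $\rho$ is finite with reduced fibres, the fibre of $e$ at $F$ is the linear map
\[
\bigotimes_{i=1}^kF|_{b_i}\longrightarrow\bigoplus_{(M,V)\in\rho^{-1}(F)}V_1\otimes\dots\otimes V_k .
\]
By (1) and (2), the source is a direct sum of lines indexed by $\{+,-\}^I$, and the component at a point with signs $\epsilon$ is the projection onto the line indexed by $\epsilon$. Distinct points have distinct signs, so this map is surjective. By Nakayama's lemma, $e$ is surjective.
\end{proof}

\section{Comparison along the partial normalisation}\label{sec:main}

\subsection{The Poincar\'e sheaves}
We first prove the formula on one slice.

\begin{proposition}\label{prop:slices}
For every $L\in\Jb_\Sigma^{\,-k}$ there are isomorphisms
\begin{align}
\cP_{C,\nu_*L}&\cong\rho_*\big(\det(\cV_\Sigma)\otimes\dot\nu^*\cP_{\Sigma,L(ky_0)}\big),\label{eq:slice}\\
\cP_{C,\nu_*L}^\vee&\cong\rho_*\big(\det(\cV_\Sigma)^\vee\otimes\omega_{\PMod}\otimes\dot\nu^*\cP^\vee_{\Sigma,L(ky_0)}\big),\label{eq:dualslice}
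\end{align}
where $\omega_{\PMod}$ is the dualising line bundle of $\PMod_\nu$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduced} on $\Sigma$, we can write $L(ky_0)\cong\cI_E^\vee(-ny_0)$, where $E$ is a reduced divisor of $n\gg0$ points disjoint from $\Exc$. Put
\[
D:=\{b_1,\dots,b_k\}\sqcup\nu(E).
\]
The fractional ideals $\nu_*\cI_E^\vee$ and $\cI_D^\vee$ agree away from the $b_i$, and they agree at the $b_i$ by \eqref{eq:node}. Therefore $\nu_*L\cong\cI_D^\vee(-(n+k)x_0)$.

Let $\cW:=\bigotimes_{y\in E}\cU_{C,\nu(y)}$. Lemma \ref{lem:slice} on $C$ gives the first isomorphism below. Equation \eqref{eq:away} and Lemma \ref{lem:slice} on $\Sigma$ give the other two:
\[
\cP_{C,\nu_*L}\cong\Big(\bigotimes_{i=1}^k\cU_{C,b_i}\Big)\otimes\cW,
\qquad\qquad
\rho^*\cW\cong\dot\nu^*\bigotimes_{y\in E}\cU_{\Sigma,y}\cong\dot\nu^*\cP_{\Sigma,L(ky_0)} .
\]
By Proposition \ref{prop:eval} and the projection formula for the affine map $\rho$, we obtain a surjection
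\[
e\otimes\id_{\cW}:\ \cP_{C,\nu_*L}\longrightarrow\rho_*\det(\cV_\Sigma)\otimes\cW\cong\rho_*\big(\det(\cV_\Sigma)\otimes\dot\nu^*\cP_{\Sigma,L(ky_0)}\big).
\]
The sheaf inside the last bracket is supported on all of $\PMod_\nu$, which has dimension $g_C$. Since $\rho$ is finite, the target has positive generic rank on $\Jb_C$. The source is torsion-free of rank one, so the kernel has rank zero and therefore vanishes. This proves \eqref{eq:slice}.

The dualising sheaf of $\Jb_C$ is trivial \cite[Theorem A]{MRV17}. Duality for the finite map $\rho$ therefore reads $(\rho_*\cG)^\vee\cong\rho_*(\cG^\vee\otimes\omega_{\PMod})$ for coherent $\cG$. Flat pullback along $\dot\nu$ commutes with duals, so \eqref{eq:dualslice} is the dual of \eqref{eq:slice}.
\end{proof}

\begin{remark}
If $L$ is a line bundle, then $E$ lies in the smooth locus and $\cW$ is invertible. So the proof shows that $e$ itself is an isomorphism.
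\end{remark}

We now let $L$ vary.

\begin{theorem}\label{thm:kernels}
Let $C$ be an integral nodal projective curve, let $\nu:\Sigma\to C$ resolve $k$ nodes, and let $y_0\in\Sigma$ lie over a smooth point. Then
\begin{align}
(\check\nu\times\id)^*\cP_C&\cong(\id\times\rho)_*\big(q_2^*\det(\cV_\Sigma)\otimes(\tau\times\dot\nu)^*\cP_\Sigma\big),\label{eq:kernel}\\
(\id\times\check\nu)^*\cP_C^\vee&\cong(\rho\times\id)_*\big(q_1^*(\det(\cV_\Sigma)^\vee\otimes\omega_{\PMod})\otimes(\dot\nu\times\tau)^*\cP_\Sigma^\vee\big).\label{eq:dualkernel}
\end{align}
\end{theorem}

The proof uses a standard form of the see-saw principle (compare \cite[Lemma 5.5]{MRV19}), whose short proof we include.

\begin{lemma}\label{lem:seesaw}
Let $T$ and $X$ be integral projective varieties, and let $\cE,\cE'$ be coherent sheaves on $T\times X$, flat over $T$. Suppose that for every $t\in T$ the slices $\cE_t$ and $\cE'_t$ are isomorphic and torsion-free of rank one. Suppose also that, for some $x\in X$, both sheaves restrict to $\cO_T$ on $T\times\{x\}$. Then $\cE\cong\cE'$.
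\end{lemma}

\begin{proof}
Since $\cE'$ is flat over $T$ and $X$ is projective, the functor $\cG\mapsto\Hom(\cE,\cE'\otimes q_1^*\cG)$ on quasi-coherent sheaves on $T$ is isomorphic to $\Hom(\cH,-)$ for a coherent sheaf $\cH$ \cite[(1.1)]{AK80}. The fibre $\cH|_t$ is dual to $\Hom(\cE_t,\cE'_t)$. This space is one-dimensional, because a torsion-free sheaf of rank one on $X$ has only scalar endomorphisms. As $T$ is reduced, $\cH$ is a line bundle. The universal map $\cE\to\cE'\otimes q_1^*\cH$ is non-zero on each slice, hence an isomorphism on each slice. Its target is flat over $T$, so it is an isomorphism. Restricting it to $T\times\{x\}$ gives $\cH\cong\cO_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernels}]
We apply Lemma \ref{lem:seesaw} to the two sides of \eqref{eq:kernel}, with $T=\Jb_\Sigma^{\,-k}$, $X=\Jb_C$ and $x=\cO_C$. Both sides are flat over $T$, by Theorem \ref{thm:arinkin}(b) and because $\dot\nu$ is flat and $\rho$ is affine. By affine base change, their slices at $L$ are the two sides of \eqref{eq:slice}. On $T\times\{\cO_C\}$ the left side is trivial by Theorem \ref{thm:arinkin}(c). Since $\rho^{-1}(\cO_C)$ is one reduced point over $\cO_\Sigma$, the right side restricts there to $\tau^*(\cP_\Sigma|_{\Jb_\Sigma\times\{\cO_\Sigma\}})$, which is also trivial. This proves \eqref{eq:kernel}.

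For \eqref{eq:dualkernel}, exchange the two factors using the symmetry of $\cP_C$ and $\cP_\Sigma$. The same argument then applies, with Theorem \ref{thm:arinkin}(d) giving flatness and \eqref{eq:dualslice} comparing the slices.
\end{proof}

\subsection{The Fourier--Mukai transforms}
For a kernel $\cK$ on a product of projective varieties, write $\Phi^\cK:=Rq_{2,*}(q_1^*(-)\otimes^L\cK)$. All kernels below are coherent and flat over the first factor, so these functors preserve bounded coherent complexes. The sheaves $\cP_C^\vee$ and $\cP_\Sigma^\vee$ are symmetric, so each defines the same functor in both directions.

\begin{theorem}\label{thm:FM}
Under the hypotheses of Theorem \ref{thm:kernels}, there are isomorphisms, natural in $\cF^\bullet\in D^b(\Jb_\Sigma^{\,-k})$,
\begin{align*}
\Phi^{\cP_C}(\check\nu_*\cF^\bullet)&\cong\rho_*\big(\det(\cV_\Sigma)\otimes\dot\nu^*\Phi^{\cP_\Sigma}(\tau_*\cF^\bullet)\big),\\
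\Phi^{\cP_C^\vee}(\check\nu_*\cF^\bullet)&\cong\rho_*\big(\det(\cV_\Sigma)^\vee\otimes\omega_{\PMod}\otimes\dot\nu^*\Phi^{\cP_\Sigma^\vee}(\tau_*\cF^\bullet)\big).
\end{align*}
\end{theorem}

\begin{proof}
For morphisms $f,g$, a flat morphism $h$ and a line bundle $A$, flat base change and the projection formula give the usual rules
\[
\Phi^\cK\circ Rf_*\simeq\Phi^{L(f\times\id)^*\cK},\qquad
Rg_*\circ\Phi^\cK\simeq\Phi^{R(\id\times g)_*\cK},\qquad
A\otimes h^*\Phi^\cK(-)\simeq\Phi^{q_2^*A\otimes(\id\times h)^*\cK}.
\]
We use them with $f=\check\nu$ or $\tau$, $g=\rho$ and $h=\dot\nu$. The operations on kernels need not be derived, because the Poincar\'e sheaves and their duals are flat over the first factor and $\rho$ is finite. So the two sides of the first formula are the integral functors whose kernels are the two sides of \eqref{eq:kernel}. The second formula follows in the same way from \eqref{eq:dualkernel}, with its factors exchanged.
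\end{proof}

\end{document}
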